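# Event-Triggered Boundary Control of Nonlinear 2×2 Hyperbolic PDEs with Arbitrary Reflections: Optimal Update and Bit Rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study sample-and-hold boundary control of genuinely nonlinear $2\times2$ hyperbolic balance laws, such as the Saint-Venant equations, in the class of entropy solutions. The in-domain coupling and the boundary reflections are arbitrary. Let $\kappa$ be the gain of a short wave over one round trip. If $\kappa<1$, periodic event-triggered control (PETC) with one anti-collocated sensor gives local exponential stability in $L^\infty$. If $\kappa\ge1$, no controller with a uniform dwell-time does so, and for $\kappa>1$ no finite update rate keeps the linearized plant uniformly bounded. We show that the nonlinear plant can nevertheless be steered exponentially to within any distance $r$ of its equilibrium, because shocks dissipate the waves that the controller cannot resolve. This takes $O(1/r)$ updates and bits per unit time, and every controller needs a peak rate of this order.

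## 1. Introduction

Gates and pumps in canals and pipelines hold their settings between commands. Each command launches a discontinuity into a nonlinear flow. A theory of event-based control for these plants must therefore handle shocks, and it should say how many commands are needed.

### 1.1 Boundary control of nonlinear hyperbolic PDEs

Backstepping stabilizes linear $2\times2$ systems [2] and, locally in $H^2$, quasilinear ones [3]. Piecewise constant inputs do not preserve this regularity. For entropy solutions, stability is known for conservation laws with dissipative static boundary feedback [4,5], and for scalar laws coupled at the boundary [6]. These results have no source terms, and their feedback acts in continuous time.

### 1.2 Event-based control of hyperbolic systems

For linear $2\times2$ systems, sampled-data backstepping is studied in [9] and observer-based event-triggered control in [7]. Somathilake, Rathnayake and Diagne [1] construct periodic event-triggered and self-triggered controllers. They assume that the reflection coefficients satisfy $|\rho q|\le1/2$, as does the recent work [8]. Their application is a Saint-Venant canal, but their analysis covers only its linearization.

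Nonlinear event-triggered results exist for semilinear systems [10] and for a scalar nonlocal model [11]. Neither model forms shocks, and [10] proposes smoothing the input jumps in the quasilinear case. Quantized control of linear hyperbolic systems is treated in [12]. Obstructions to sampled-data and event-triggered stabilization of linear infinite-dimensional plants appear in [13,14].

### 1.3 Contributions

We determine the order of the communication needed to control the nonlinear plant, for every value of the round-trip gain $\kappa$ defined in (4).

- If $\kappa<1$, a PETC with a fixed sampling period gives local exponential stability (Theorem 1).
- If $\kappa\ge1$, a PETC with period $h$ and quantizer step $\delta$ gives exponential decay to a residual $O(h+\delta)$ (Theorem 1). For $\kappa>1$ this is false for the linearization (Proposition 1).
- If $\kappa\ge1$, a residual $r$ requires order $1/r$ updates and bits within a fixed time, under any triggering mechanism (Theorem 2).

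To our knowledge, these are the first sample-and-hold stabilization results for coupled quasilinear balance laws with shocks, and the first matching rate bounds for such plants.

The reason for the order $1/r$ is that a wave of amplitude $r$ and wavelength much less than $r$ breaks and dissipates within one round trip. Longer waves behave linearly and must be cancelled by the controller.

Several tools are borrowed. The spreading of rarefactions goes back to Oleinik and to Glimm and Lax [15]; see [16,17] for later work on the Cauchy problem. Front tracking, source splitting and backward characteristics are classical [18,19]. Reducing the linearization to a difference equation is standard [20]. Counting input signals is the method of stabilization entropy [21], and the order $1/r$ parallels the Kolmogorov entropy bounds of [22,23].

***Organization of the paper:*** Section 2 introduces the plant, a linear feedback and the approximation scheme. Section 3 treats the PETC, and Section 4 proves the lower bounds. Section 5 applies the results to canals, and Section 6 concludes.

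***Notation:*** $\mathrm{TV}$ is total variation, $*$ is convolution in time, $|(u,v)|=\max\{|u|,|v|\}$ and $\sigma_-=\max\{-\sigma,0\}$. Constants written $C$ or $O(\cdot)$ depend only on the plant.

## 2. Preliminaries and problem formulation

Consider a smooth $2\times2$ system on $0<x<\ell$ near a constant equilibrium,
$$\partial_tm(w)+\partial_xf(w)=G(w),\tag{1}$$
where $w=(u,v)$ are Riemann coordinates centered at the equilibrium. For smooth solutions, (1) reads
$$\partial_tu+\Lambda_1(w)\partial_xu=g_1(w),\qquad \partial_tv-\Lambda_2(w)\partial_xv=g_2(w),\tag{2}$$
with $g(0)=0$. Put $\lambda_i=\Lambda_i(0)$, $\Lambda=\operatorname{diag}(\lambda_1,-\lambda_2)$ and $B=(b_{ij})=Dg(0)$. After an affine normalization, $m$, $f$ and $G$ equal $w$, $\Lambda w$ and $Bw$ up to $O(|w|^2)$. The boundary conditions are
$$u(0,t)=Q(v(0,t)),\qquad v(\ell,t)=R(u(\ell,t),U(t)).\tag{3}$$

**Assumption 1.** We have $\lambda_1,\lambda_2>0$. Both fields are genuinely nonlinear, with signs chosen so that $\partial_u\Lambda_1(0)>0>\partial_v\Lambda_2(0)$. The maps $Q,R$ are smooth and vanish at the origin, and $\partial_UR(0,0)=1$. Inputs range over an interval around $0$ on which $\partial_UR\ge1/2$.

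The matrix $B$ and the reflection coefficients $q=Q'(0)$ and $\rho=\partial_uR(0,0)$ are unrestricted. Define
$$\tau_i=\ell/\lambda_i,\qquad T=\tau_1+\tau_2,\qquad \kappa=|\rho q|e^{b_{11}\tau_1+b_{22}\tau_2}.\tag{4}$$
In the canonical form of [1], $\kappa=|\rho q|$. The outputs are $z=v(0,\cdot)$ and $y=u(\ell,\cdot)$.

A *weak solution* is a bounded $w\in C([0,\infty);L^1)$, locally of bounded variation in $(x,t)$, that satisfies (1) in distributions and whose traces satisfy (3). It is an *entropy solution* if it satisfies the entropy inequality for every smooth convex entropy.

Let $\mathcal D(a_0,V_0)$ be the set of initial data with $\|w^0\|_\infty\le a_0$ and $\mathrm{TV}\,w^0\le V_0$. We seek piecewise constant inputs that achieve
$$\|w(t)\|_\infty\le Me^{-\mu t}\|w^0\|_\infty+r\qquad(t\ge0,\ w^0\in\mathcal D(a_0,V_0)).\tag{5}$$

### 2.1 Output feedback for the linearization

Let $\rho_c=0$ if $\kappa<1$ and $\rho_c=\rho$ if $\kappa\ge1$. This is the part of the reflection that the controller cancels. Set
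$$\rho'=\rho-\rho_c,\qquad\beta=e^{b_{22}\tau_2},\qquad\kappa'=\beta\rho'qe^{b_{11}\tau_1},$$
so that $|\kappa'|<1$ in both cases.

Put $a_1=b_{11}/\lambda_1$, $a_2=-b_{22}/\lambda_2$, $c_1=b_{12}/\lambda_1$ and $c_2=-b_{21}/\lambda_2$. With $H(\xi,\zeta)=\sum_{n\ge0}(c_1c_2\xi\zeta)^n/(n!)^2$, define
$$K_1=e^{a_1\xi+a_2\zeta}(q\,\partial_\zeta H+c_1H),\qquad K_2=e^{a_1\xi+a_2\zeta}(qc_2H+\partial_\xi H).$$
The kernels $k,k_1,k_2$ are
$$\begin{aligned}
k(T\xi/\ell)&=(\beta\ell/T)(\rho'K_1-K_2)(\xi,\ell-\xi),&&0\le\xi\le\ell,\\
k_1&=k+k*k_1&&\text{on }[0,\tau_2],\\
\beta k_2(s)&=\kappa'k_1(s-\tau_1)+(k+k*k_1)(s+\tau_2),&&0\le s\le T,
\end{aligned}\tag{6}$$
and they vanish elsewhere. All three have bounded variation.

**Lemma 1.** *Let $W$ be Lipschitz, with $\partial_tW+\Lambda\partial_xW=BW+O(\eta)$ and $W_1(0,t)=qW_2(0,t)+O(\eta)$. Put $Z=W_2(0,\cdot)$ and $\Pi=W_2(\ell,\cdot)-\rho'W_1(\ell,\cdot)$. Whenever the times involved lie in the domain of $W$,*
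$$|W(x,t)|\le C\sup_{[t-\tau_1,t+\tau_2]}|Z|+C\eta,\tag{7}$$
$$Z(t)-\kappa'Z(t-T)=\beta(\Pi+k_1*\Pi+k_2*Z)(t-\tau_2)+O(\eta).\tag{8}$$

**Proof.** Integrate along characteristics from $x=0$ and sum the Picard series. Up to $O(\eta)$, and with $\zeta=x-\xi$,
$$W(x,t)=\binom{qe^{a_1x}Z(t-x/\lambda_1)}{e^{a_2x}Z(t+x/\lambda_2)}+\int_0^x\binom{K_1}{K_2}(\xi,\zeta)\,Z\Big(t-\frac\xi{\lambda_1}+\frac\zeta{\lambda_2}\Big)d\xi .$$
This gives (7). At $x=\ell$ it gives
$$Z-\kappa'Z(\cdot-T)-k*Z=\beta\Pi(\cdot-\tau_2)+O(\eta).$$
Adding to this identity its convolution with $k_1$, and using (6), yields (8). ∎

### 2.2 Front tracking

We use the following standard facts on small waves [18,19]. A $u$-wave of strength $\sigma$ joins a left state $w$ to $(u+\sigma,v+J_1(w,\sigma))$. A $v$-wave joins it to $(u+J_2(w,\sigma),v+\sigma)$. For $\sigma>0$ the wave is a rarefaction and $J_i=0$. For $\sigma<0$ it is a Lax shock, which dissipates every convex entropy, and $J_i$ is $\sigma^3$ times a smooth function. The shock speed is the mean of the two characteristic speeds, up to $O(\sigma^2)$.

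For small $\nu>0$ we build a piecewise constant approximation $w^\nu$ as follows.

1. Approximate the initial datum without increasing its supremum or variation.
2. At the times $\nu,2\nu,\dots$, called *source steps*, replace $w$ by $w+\nu g(w)$. At these times and at $t=0$, resolve all jumps and the conditions (3) into waves. Split rarefactions into fronts of strength at most $\nu$.
3. When two fronts collide, a front reaches the boundary, or the input jumps, resolve the jump with at most one front per outgoing family.

Shocks move at the Rankine–Hugoniot speed, and rarefaction fronts at the mean of their characteristic speeds. We call the occurrences in items 2 and 3 *interactions*. As usual, speeds are perturbed by at most $\nu$ so that collisions are binary and interactions are in generic position.

Interactions cannot accumulate while the states remain small. Between source steps and input jumps, the number of fronts does not increase, so it is constant just before a first accumulation time. Take a maximal group of consecutive fronts in which neighbors collide infinitely often. Its members converge to one point. If they stay away from the boundary, the leftmost is eventually a $v$-front and the rightmost a $u$-front, so they separate, which is a contradiction. If the group hits $x=0$ infinitely often, its rightmost member eventually moves away from $0$, again a contradiction. The end $x=\ell$ is symmetric.

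Suppose $|w^\nu|\le\varepsilon$. For a collision of strengths $\sigma,\sigma'$, define
$$e=\begin{cases}\varepsilon^2|\sigma\sigma'|&\text{for different families},\\ |\sigma\sigma'|(|\sigma|+|\sigma'|)&\text{for one family, with a shock involved},\\0&\text{for two rarefactions of one family}.\end{cases}\tag{9}$$
Each outgoing strength differs from the sum of the incoming strengths of its family by at most $Ce$. Indeed, the map from strengths to the total jump has a Lipschitz inverse, $|D_wJ_i|\le C|\sigma|^3$, and $|\partial_\sigma^nJ_i|\le C|\sigma|^{3-n}$ for $n\le2$.

## 3. Periodic event-triggered control

**Definition 1.** Fix a period $h\in(0,1]$ and thresholds $\theta\in[0,1]$, $\delta\ge0$. All signals vanish for $t<0$. On $[nh,(n+1)h)$, let $\hat y,\hat z$ be the means of $y,z$ over $[(n-1)h,nh]$. With $P=U+\rho_c\hat y$, compute
$$U_n^*=-\rho_c\hat y(nh)-(k_1*P)(nh)-(k_2*\hat z)(nh),\tag{10}$$
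$$\Gamma_n=|U_n^*-U(nh^-)|-\theta|U_n^*|-\delta.\tag{11}$$
An event occurs at time $nh$ if $\Gamma_n>0$, and none occurs if $\Gamma_n<0$. At an event, $U$ is reset to a multiple of $\delta$ nearest to $U_n^*$, or to $U_n^*$ itself if $\delta=0$. Ties in either rule may be resolved either way. Between events $U$ is constant.

The law (10) is a finite recursion on past samples, and the dwell-time is at least $h$. If $\kappa<1$, only $z$ is measured. In all cases
$$|U(nh)-U_n^*|\le\theta|U_n^*|+\delta.\tag{12}$$

### 3.1 Estimates on a time window

The solution is built on successive windows, each shifted to $[0,2L]$. The constants $L$ and $V_*\ge1$ are chosen in Lemma 8. The window data *have size $a$* if
$$\|w(0)\|_\infty\le a,\qquad\mathrm{TV}\,w(0)\le V_*,\qquad|y|,|z|,|U|\le a\ \text{ on }[-T-2,0].$$
We assume $a>0$ and $\delta\le a$. The approximation $w^\nu$ runs in closed loop, with the controller fed by its own traces.

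A constant $C_L$ may also depend on $L$, and $C_*$ on $L$ and $V_*$. Terms $o(1)$ vanish as $\nu\to0$, uniformly over the points involved when their number is fixed.

One interaction increases the amplitude and the total strength by at most a fixed factor, apart from an input jump. Provisional bounds on these quantities can therefore be closed by a first-exit argument.

**Lemma 2.** *Suppose that $|w^\nu|,|U|\le\varepsilon$ up to some time $\bar t\le2L$, where $\varepsilon\ge a$ is small in terms of $L,V_*$. Up to that time, a number $V=C_LV_*$ bounds:*

- *the total strength at each time, and the total strength created or absorbed;*
- *the variation of $U$, and of $w^\nu(x,\cdot)$ for each $x$;*
- *the strength of the $v$-fronts that cross any curve of nonnegative speed, and symmetrically for $u$-fronts.*

*Moreover, if $\sigma_{\max}(t)$ is the largest rarefaction strength, then*
$$\sum_{\rm collisions}e\le C_*\varepsilon^2,\qquad\int_0^{\bar t}\sigma_{\max}\,dt\le C_*\nu.\tag{13}$$

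**Proof.** Let $V\ge1$ be a provisional bound on the total strength. Give a $u$-front at $x$ the weight $K^{x/\ell}$ and a $v$-front the weight $K^{1-x/\ell}$, where $K$ is large. Put
$$\varphi(\sigma)=|\sigma|-\frac{\sigma_-^3}{100\varepsilon^2},\qquad\Upsilon=\sum\text{weight}\cdot\varphi(\sigma)+\frac1V\sum|\sigma\sigma'|.$$
The last sum runs over pairs with a $u$-front to the left of a $v$-front. For $|\sigma|\le4\varepsilon$, the function $\varphi$ is 1-Lipschitz and $\varphi\ge|\sigma|/2$. Creating a front raises the last term by at most its strength.

*Collisions.* For two shocks of one family, $\varphi(\sigma)+\varphi(\sigma')-\varphi(\sigma+\sigma')=3e/(100\varepsilon^2)$. For a shock and a rarefaction, this difference is at least $\min\{|\sigma|,|\sigma'|\}\ge e/(8\varepsilon^2)$. For different families, the last term of $\Upsilon$ loses $e/(V\varepsilon^2)$. The interaction errors cost at most $CKe$. For small $\varepsilon$, each collision therefore lowers $\Upsilon$ by at least $e/(200V\varepsilon^2)$.

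*Other interactions.* A front absorbed at the boundary removes at least $K|\sigma|/2$, and its reflection adds at most $C|\sigma|$. An input jump adds at most $C|\Delta U|$. A source step changes or creates strength $O(\nu|\sigma|)$ at each front and $O(\nu\varepsilon)$ at each boundary. Splitting a rarefaction leaves $\Upsilon$ unchanged. If $\mathcal A(t)$ is the strength absorbed so far, then
$$\Upsilon(t)+\Big(\frac K2-C\Big)\mathcal A(t)+\frac{\sum e}{200V\varepsilon^2}\le CKV_*+C_K\int_0^t(\Upsilon+\varepsilon)+C\,\mathrm{TV}(U;[0,t]).$$

*The input.* Between consecutive events, $U^*$ moves by at least $\delta/2$. Hence $\mathrm{TV}\,U\le3\,\mathrm{TV}\,U^*+C\varepsilon$. The convolutions in (10) are $C\varepsilon$-Lipschitz, so $\mathrm{TV}\,U\le C\,\mathrm{TV}\,y+C_L\varepsilon$. The trace $y$ changes through absorbed fronts, source steps, and cubic jumps across emitted shocks. Thus
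$$\mathrm{TV}\,y\le C\mathcal A+C\varepsilon^2\,\mathrm{TV}\,U+C_L\varepsilon,$$
and consequently $\mathrm{TV}\,U\le C\mathcal A+C_L\varepsilon$.

Now fix $K$ large. Gronwall's lemma bounds $\Upsilon$, $\mathcal A$ and $\mathrm{TV}\,U$ by $C_LV_*$, independently of the provisional $V$. This closes the bound and controls $\sum e$ and the created strength.

A $v$-front crosses a curve of nonnegative speed only from right to left. The crossing strength is therefore at most the initial strength plus the created strength. This also bounds the variation on vertical lines.

Finally, two rarefactions of one family collide only if both have strength $O(\nu)$. So $\sigma_{\max}$ is at most $C\nu$ plus a multiple of the collision errors and boundary emissions since the last source step. Integrating in time proves (13). ∎

By (13), the total Rankine–Hugoniot defect of $w^\nu$ is $o(1)$. The next lemma is proved in Appendix A.

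**Lemma 3.** *Assume the hypotheses of Lemma 2. Let $0\le x_1<x_0\le\ell$, and let $2T<t_1<\dots<t_N$ be times at which $w^\nu(x_0,\cdot)$ is continuous. Let $\varsigma_j=\pm1$ be alternating signs, and let $\alpha\ge0$ be a fixed $C^1$ function.*

*There are curves $t=\gamma_j(x)$ on $[x_1,x_0]$, with $\gamma_1\le\dots\le\gamma_N$ and $\gamma_j(x_0)=t_j$. They carry one-sided values $w_j=(u_j,v_j)$ of $w^\nu$, in the same order, and satisfy*
$$\gamma_j'=\frac1{\lambda_1}+O(\varepsilon),\qquad\int_{x_1}^{x_0}\Big|\gamma_j'-\frac1{\Lambda_1(w_j)}\Big|dx=o(1),\tag{14}$$
$$\sum_j\varsigma_j[\alpha u_j]_{x_1}^{x_0}\le\sum_j\varsigma_j\int_{x_1}^{x_0}\Big(\alpha'u_j+\frac{\alpha g_1(w_j)}{\Lambda_1(w_j)}\Big)dx+C_*\varepsilon^2+o(1).\tag{15}$$
*If $x_1=0$, then $u_j(0)$ is within $C(\varepsilon^3+\nu)$ of a boundary value at time $\gamma_j(0)$. For $N=1$, any $t_1>0$ is allowed if the curve is stopped on reaching $t=0$.*

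The change $(x,u,v)\mapsto(\ell-x,-v,-u)$ exchanges the two families. Lemma 3, and Lemmas 5 and 6 below, therefore have mirror versions for $v$.

**Lemma 4.** *If $a$ is small in terms of $L,V_*$, then for small $\nu$ the approximation exists on $[0,2L]$ and*
$$|w^\nu(x,t)|+|U(t)|\le Ce^{Ct}a.$$
*A subsequence converges in $L^1$, together with its traces, to an entropy solution $w$ of the closed loop.*

**Proof.** Let $S(t)\ge a$ be the running supremum of $a$, $|w^\nu|$ and $|U|$. Assume provisionally that $S\le C_La$. Then the errors in (15) are at most $a$ when $a$ and $\nu$ are small. Apply Lemma 3 and its mirror version with $N=1$ and $\alpha=1$. A curve needs time at least $\tau=\min\{\tau_1,\tau_2\}/2$ to cross the domain, so
$$|y(t)|+|z(t)|\le C\Big(a+S(t-\tau)+\int_0^tS\Big),$$
where $S=a$ for negative times. The same bound passes to $U$ by (10) and (12), to the incoming traces by (3), and to the interior by (15). Gronwall's lemma gives $S(t)\le Ce^{Ct}a$, which closes the provisional bound.

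Lemma 2 and Helly's theorem give a convergent subsequence. By (13), its limit is an entropy solution. The weak formulation identifies the limits of the boundary fluxes with the flux traces of $w$. Since $f$ is locally injective, the traces converge and (3) holds. The finitely many samples and input values also converge along a subsequence. The rules of Definition 1 pass to the limit because ties are allowed. ∎

From now on we work along this subsequence. We let $\varepsilon=C_La\ge a$ be the bound given by Lemma 4 on the whole window, and take $\nu\le\varepsilon$.

### 3.2 Spreading and dissipation of short waves

For $0<d\le1$, write $(A\phi)(t)=d^{-1}\int_{t-d}^t\phi$.

**Lemma 5.** *Let $N$ be even, and let $t_1<\dots<t_N$ lie in an interval $I\subset(2T,2L)$. For $0<x\le\ell$,*
$$\sum_{i=1}^{N/2}\big(u^\nu(x,t_{2i-1})-u^\nu(x,t_{2i})\big)\le\frac Cx\big(|I|+C_*\varepsilon\min\{1,N\varepsilon\}\big)+o(1).\tag{16}$$
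*Next let $t>2T+1$ and $s=(x_0-x_1)/\lambda_1>0$. If $x_1=0$, or if no interaction lies on the line $x=x_1$, then*
$$|u^\nu(x_0,t)|\le e^{b_{11}s}\sup_{|t'-t+s|\le C\varepsilon}|u^\nu(x_1,t')|+C\sup_{[0,\ell]\times[t-2T,t]}|Av|+Cd\varepsilon+C_*\varepsilon^2+o(1).\tag{17}$$

**Proof.** Let $O_2$ denote smooth functions of $(x,w)$ that vanish to second order at $w=0$. The states $w_j$ are ordered, so
$$\Big|\sum_j\varsigma_jO_2(x,w_j)\Big|\le C\varepsilon\min\{V,N\varepsilon\}\quad\text{for a.e. }x.$$

Take two ordered curves with slopes $1/\lambda_1+O(\varepsilon)$, and a fixed $C^1$ weight $\tilde\alpha(x)$. Multiply the second equation of (1) by $\tilde\alpha$ and apply the divergence theorem between the curves. It shows that the two integrals
$$\int\tilde\alpha\,(m_2-\gamma'f_2)\,dx\tag{18}$$
differ by at most $C\varepsilon$ times the sum of the enclosed area and the two end widths, plus $o(1)$.

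By (14), $m_2-\gamma_j'f_2=(1+\lambda_2/\lambda_1)v_j+O_2$, up to $o(1)$ in $L^1$. All the curves lie in a strip of width $|I|+C\varepsilon$. Pairing consecutive curves gives
$$\Big|\sum_j\varsigma_j\int\tilde\alpha v_j\,dx\Big|\le C\varepsilon(|I|+\varepsilon)+C\varepsilon\min\{V,N\varepsilon\}+o(1).$$

To prove (16), take $x_0=x$, $x_1=0$ and $\varsigma_1=1$. Choose $\alpha$ with
$$\alpha'+\frac{b_{11}}{\lambda_1}\alpha=\frac{\partial_u\Lambda_1(0)}{\lambda_1^2},\qquad\alpha(0)=0.$$
Genuine nonlinearity gives $\alpha(x)\ge x/C$. This choice removes the term linear in $u$ from
$$\alpha'u+\frac{\alpha g_1+1}{\Lambda_1}=\frac1{\lambda_1}+\tilde\alpha(x)v+O_2.$$
Add to (15) the identity $\sum\varsigma_j[\gamma_j]_0^x=\sum\varsigma_j\int\gamma_j'$. The constant $1/\lambda_1$ cancels because $N$ is even. The remaining terms were estimated above. Since $\sum\varsigma_j\gamma_j(0)\le0$ and $\sum\varsigma_jt_j\ge-|I|$, we obtain (16).

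For (17), take $N=1$, either sign, and $\alpha=e^{-b_{11}x/\lambda_1}$. The integrand in (15) is $\alpha b_{12}v_1/\lambda_1+O(\varepsilon^2)$. Compare (18) on $\gamma_1$ and on $\gamma_1-s'$, and average over $0\le s'\le d$. This gives
$$\int\alpha v_1\,dx=\int\alpha\,(Av^\nu)(x,\gamma_1(x))\,dx+O(d\varepsilon+\varepsilon^2)+o(1).$$
By $L^1$ convergence, $Av^\nu$ may be replaced by $Av$. ∎

Let $\nu\to0$ in (16) with $N$ fixed, and then take the supremum over partitions. The total variation is at most twice the negative variation plus $2\varepsilon$. Hence, for almost every $x$ and for $x=\ell$,
$$\mathrm{TV}(u(x,\cdot);I)\le\frac Cx\big(|I|+C_*\varepsilon\big).\tag{19}$$

When a shock reaches the actuator between two samples, the held input reflects a spike that is thin but not small. The next lemma shows that such spikes die out.

**Lemma 6.** *Let $0<\xi<\min\{1,\ell\}$ and $2T+1<t<2L-1$. Suppose that $\int_Iu^\nu(0,\cdot)^2\le\Theta$ for every interval $I\subset[t-2T,t+1]$ of length $\varepsilon\xi$. Then*
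$$|u^\nu(\xi,t)|^3\le C\Big(\frac\Theta\xi+\varepsilon^3\xi\Big)+\frac{C_*\varepsilon^4}{\xi^3}+o(1).\tag{20}$$

**Proof.** Entropy pairs $(E,\Psi)$ solve $\Psi_u=\Lambda_1E_u$ and $\Psi_v=-\Lambda_2E_v$. Eliminate $\Psi$ and solve the linear Goursat problem $E(0,v)=0$, $E(u,0)=u^2$. On $u=0$, the function $E_u$ solves a homogeneous linear ODE, so it vanishes there. Thus
$$E=u^2(1+O(\varepsilon)),\qquad\Psi=u^2(\lambda_1+O(\varepsilon)),\qquad E_v=O(\varepsilon^2).$$

A front of speed $s$ produces entropy at the rate
$$\int(\Lambda_1-s)E_u\,du-\int(\Lambda_2+s)E_v\,dv,$$
with the integrals taken along its wave curve. For a $u$-shock this equals $(\partial_u\Lambda_1(0)/6+O(\varepsilon))\sigma^3\le0$. For a $v$-front it is $O(\varepsilon^3|\sigma|)$. The $u$-rarefactions and the speed perturbations contribute $o(1)$ in total. The source contributes $O(\varepsilon^2)$ per unit area, up to $o(1)$.

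Let $J$ be an interval of length $\varepsilon\xi$ with $t$ as an endpoint. Consider the trapezoid with one side $\{\xi\}\times J$ that widens toward $x=0$, with slanted sides of slopes $1/\lambda_1\pm C\varepsilon$. For large $C$, entropy can only leave through the slanted sides. The trapezoid lies in a strip of width $C\varepsilon\xi$ made of lines of slope $1/\lambda_1$. Each line is crossed by $v$-fronts of total strength at most $V$. Therefore
$$\int_Ju^\nu(\xi,\cdot)^2\le C\Theta+C\varepsilon^3\xi^2+C_*\varepsilon^4\xi+o(1).$$

Put $b=|u^\nu(\xi,t)|$ and use (16) with $N=2$. Either $b\le C_*\varepsilon^2/\xi+o(1)$, or $|u^\nu(\xi,\cdot)|\ge b/2$ on an interval of length $b\xi/C\le\varepsilon\xi$ adjacent to $t$. In the second case the integral above is at least $b^3\xi/C$, for a suitable $J$. Both cases give (20). ∎

### 3.3 Convergence of the closed-loop system under PETC

Assume $h+\varepsilon\le1$, and set
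$$d=\sqrt{h+\varepsilon},\qquad\eta=\delta+(\theta+d)\varepsilon.$$
If $\kappa<1$, let $\omega(t)=\eta+ae^{-\mu_0t}$, where $e^{-\mu_0T}=(1+\kappa)/2$. If $\kappa\ge1$, let $\omega(t)=\eta$.

**Lemma 7.** *There is $T_0$, depending only on the plant, such that the limit solution satisfies*
$$|Aw(x,t)|+|P(t)|\le C\omega(t)\qquad(T_0\le t\le2L-T).$$

**Proof.** The function $W=A(\Lambda^{-1}f(w))$ is Lipschitz and equals $Aw+O(\varepsilon^2)$. Averaging (1) gives
$$\partial_tW+\Lambda\partial_xW=BW+O(\varepsilon^2/d),$$
so Lemma 1 applies.

The primitives of $\hat y-y$ and $\hat z-z$ are $O(h\varepsilon)$. Both $\varepsilon^2/d$ and $h\varepsilon/d$ are at most $\eta$. Together with (3), this gives $\Pi=AP+O(\eta)$ and $Z=A\hat z+O(\eta)$.

By (10), (12) and the Lipschitz bound on the convolutions, for $t\ge1$,
$$P+k_1*P+k_2*\hat z=O(\eta).\tag{21}$$
Average (21) and insert it into (8). For $t\ge2T+2$ we get $Z(t)=\kappa'Z(t-T)+O(\eta)$. Before that time, $|Z|\le Ca$ by Lemma 4. Since $|\kappa'|=\kappa$ when $\kappa<1$ and $\kappa'=0$ otherwise, $|Z|\le C\omega$ for $t\ge2T+2$. Then (7) bounds $W$, and hence $Aw$, $AP$ and $A\hat z$.

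Finally, $\|k_i-Ak_i\|_{L^1}\le Cd$. So $P$ and $\hat z$ may be replaced by $AP$ and $A\hat z$ in the convolutions of (21), which bounds $P$. ∎

Let $\chi=0$ if $\kappa<1$ and $\chi=1$ if $\kappa\ge1$.

**Lemma 8.** *There is $L$, depending only on the plant, with the following property. For every large $V_*$ there are $a_0,h_0,\theta_0>0$ and $M_0\ge1$ such that, whenever*
$$h\le h_0,\qquad\theta\le\theta_0,\qquad M_0(\delta+\chi h)\le a\le a_0,$$
*window data of size $a$ evolve into window data of size $a/2$ at some time $t_*\in[L-1,L]$.*

**Proof.** Each use of (17) or (20) below shifts time by a bounded amount. The final amplitude bounds thus hold on $[L/2,L]$ once $L$ is large in terms of the plant. We also take $L/2\ge T+3$. For small $a$ and $\nu$, the last three terms of (17) are at most $C\eta$, since $\eta\ge\varepsilon^{3/2}$.

*Amplitude when $\kappa<1$.* Here $U=P$. Apply (17) and its mirror version over one round trip, using (3) and Lemma 7. After a time that depends only on the plant,
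$$|z^\nu(t)|\le\kappa\sup_{|t'-t+T|\le C\varepsilon}|z^\nu(t')|+C\omega(t).$$
For small $\varepsilon$, the factor $\kappa e^{\mu_0(T+C\varepsilon)}$ stays below a fixed number less than $1$. Induction in time, started by Lemma 4, gives $|z^\nu|\le C\omega$. Then (3) and (17) give $|w^\nu|+|U|\le C\omega$.

This $C$ does not depend on $L$. Choose $L$ with $Ce^{-\mu_0L/2}\le1/4$. The ratio $\varepsilon/a$ is now fixed, and we choose the remaining constants so that $C\eta\le a/4$.

*Amplitude when $\kappa\ge1$.* Fix $L$, and with it $\varepsilon/a$. Note that $h\le\varepsilon$. By (3) and Lemma 7,
$$v(\ell,\cdot)=\rho(y-\hat y)+O(\eta).$$
Let $I$ have length $\varepsilon\xi$, and let $I'$ be its $2h$-neighborhood. By (19),
$$\int_I|y-\hat y|^2\le C\varepsilon h\,\mathrm{TV}(y;I')\le C_*h\varepsilon^2.$$
The traces converge in $L^1$, so the mirror version of Lemma 6 applies with $\Theta=C\varepsilon\xi\eta^2+C_*h\varepsilon^2+o(1)$. It gives $|v^\nu(\ell-\xi,\cdot)|\le b+o(1)$, where
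$$b^3=C(\varepsilon\eta^2+\varepsilon^3\xi)+C_*\Big(\frac{h\varepsilon^2}\xi+\frac{\varepsilon^4}{\xi^3}\Big).$$

We may arrange that no interaction lies on $x=\ell-\xi$. Then (17), its mirror version and (3) carry the bound $C(b+\eta)$ successively to
$$z^\nu,\qquad u^\nu,\qquad U=P-\rho\hat y,\qquad v^\nu(\ell,\cdot),\qquad v^\nu.$$
Choose first $\xi$ small, and then $\theta_0,h_0,a_0$ small and $M_0$ large. This makes $C(b+\eta)\le a/2$.

*Variation.* Let $I=[L-1,L]$, and take $a_0$ so small that $C_*\varepsilon\le1$. By Lemma 2, (19) and its mirror version,
$$\int_0^\ell\mathrm{TV}(w(x,\cdot);I)\,dx\le2\int_0^\ell\min\{V,C/x\}\,dx\le C(1+\log V).$$
Since $\partial_xf(w)=G(w)-\partial_tm(w)$ and $f$ has a Lipschitz inverse, the same bound holds for $\int_I\mathrm{TV}\,w(t)\,dt$. So there is $t_*\in I$, not a sampling time, with
$$\mathrm{TV}\,w(t_*)\le C\big(1+\log(C_LV_*)\big).$$
This is at most $V_*$ when $V_*$ is large. ∎

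**Theorem 1.** *Let Assumption 1 hold and let $V_0>0$. There are $a_0,h_0,\theta_0,\mu,M>0$ with the following property. For $0<h\le h_0$, $0\le\delta\le h_0$, $0\le\theta\le\theta_0$ and $w^0\in\mathcal D(a_0,V_0)$, the plant (1), (3) under the PETC of Definition 1 has a global entropy solution satisfying, for all $t\ge0$,*
$$\|w(t)\|_\infty+|U(t)|\le Me^{-\mu t}\|w^0\|_\infty+M(\delta+\chi h),\tag{22}$$
$$\mathrm{TV}\,w(t)+\mathrm{TV}(U;[t,t+1])\le M.\tag{23}$$

**Proof.** Take $V_*\ge V_0$ in Lemma 8. Reduce $h_0$ so that $\underline a:=M_0(\delta+\chi h)\le a_0$. If $w^0=0$, the zero solution suffices. Otherwise, apply Lemma 8 repeatedly, restarting at each $t_*$. The $i$th window has data of size $\max\{2^{-i}\|w^0\|_\infty,\underline a\}$, and is used for a time between $L-1$ and $L$. Lemma 4 gives (22) with $\mu=(\log2)/L$, and Lemma 2 gives (23). ∎

**Remark 1.** If $\delta>0$, each input increment is $i\delta$ for an integer $i$, and can be sent with $|i|+2$ bits. By (23), every unit time interval carries at most $2(1+1/h)+M/\delta$ bits.

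## 4. Lower bounds for all triggering mechanisms

In this section the input may depend on the initial datum in any way, even noncausally. The results thus cover continuous, periodic and self-triggered mechanisms with any measurements.

Fix $\phi\in C_c^\infty(0,1)$ with $\phi\ne0$, $|\phi|\le1$ and $\int\phi=0$. For a small width $d$, put $\phi_i(t)=\phi(t/d-i)$, where $0\le i<n$ and $nd\le\tau_2$. For signs $\varsigma_i=\pm1$, consider the data
$$u^0=0,\qquad v^0(x)=a\sum_i\varsigma_i\phi_i(x/\lambda_2).\tag{24}$$
Let $\kappa_s=\beta\rho qe^{b_{11}\tau_1}$, so that $|\kappa_s|=\kappa$. Define
$$Z_{i,p}=\int\phi_i(t-pT)z(t)\,dt,\qquad U_{i,p}=\int\phi_i(t+\tau_2-pT)U(t)\,dt.$$

**Lemma 9.** *Every weak solution with data (24) and small amplitude $|w|\le\varepsilon$ satisfies, up to errors $O(\varepsilon^2+\varepsilon d^2)$,*
$$Z_{i,0}=a\varsigma_i\int\phi_i^2e^{b_{22}t}dt,\qquad Z_{i,p}=\kappa_sZ_{i,p-1}+\beta U_{i,p}\quad(p\ge1).$$
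*For the linearized plant, the errors are $O(\varepsilon d^2)$ for every $\varepsilon$.*

**Proof.** Assumption 1 gives $|U|\le C\varepsilon$. Test the second equation of (1) with
$$\psi=e^{b_{22}x/\lambda_2}\phi_i(t+x/\lambda_2-pT).$$
This function solves $\partial_t\psi-\lambda_2\partial_x\psi+b_{22}\psi=0$, and $\iint|\nabla\psi|\le C$. The nonlinear terms therefore contribute $O(\varepsilon^2)$. The only remaining interior term is $b_{21}\iint\psi u$.

Define $\tilde\psi$ like $\psi$, with $\phi_i$ replaced by its compactly supported primitive. Then $|\tilde\psi|\le Cd$, its support lies in a strip of width $d$, and
$$(\partial_t+\lambda_1\partial_x)\tilde\psi=(1+\lambda_1/\lambda_2)\psi+O(|\tilde\psi|).$$
Testing the first equation with $\tilde\psi$ gives $\iint\psi u=O(\varepsilon d^2+\varepsilon^2d)$.

For $p=0$ this proves the first formula. For $p\ge1$ it gives, up to the stated errors,
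$$Z_{i,p}=\beta\int\phi_i(t+\tau_2-pT)\,v(\ell,t)\,dt.$$
The same argument with the families exchanged gives
$$\int\phi_i(t+\tau_2-pT)\,y(t)\,dt=e^{b_{11}\tau_1}\int\phi_i(t-(p-1)T)\,u(0,t)\,dt.$$
Linearizing (3) completes the proof. ∎

**Theorem 2.** *Let $\kappa\ge1$. Fix $a_0,V_0>0$, $M\ge1$ and $\mu\ge0$ with $\kappa e^{\mu T}>1$. There are $c,r_0,T_*>0$ with the following property. Let $0<r\le r_0$, and suppose that each datum in $\mathcal D(a_0,V_0)$ is assigned a piecewise constant input and a weak solution satisfying (5). Then:*

1. *some input jumps at least $c/r$ times in $[0,T_*]$;*
2. *the inputs have at least $2^{c/r}$ distinct restrictions to $[0,T_*]$.*

**Proof.** Put $c_0=e^{-|b_{22}|\tau_2}\int\phi^2\le1$. Choose an integer $p_*\ge1$ with $M(\kappa e^{\mu T})^{-p_*}\le c_0/4$, and let $T_*=p_*T$. Use the data (24) with
$$a=4r/c_0,\qquad d=Ka,\qquad n=\lfloor\tau_2/d\rfloor.$$
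Their variation is at most $C/K$. They belong to $\mathcal D(a_0,V_0)$ if $K$ is large and $r$ is small.

By (5), Lemma 9 applies with $\varepsilon=2Ma$. Summing the recursion gives
$$a\varsigma_i\int\phi_i^2e^{b_{22}t}dt+\beta\sum_{p=1}^{p_*}\kappa_s^{-p}U_{i,p}=\kappa_s^{-p_*}Z_{i,p_*}+O\big(p_*(\varepsilon^2+\varepsilon d^2)\big).\tag{25}$$
The first term on the left has modulus at least $c_0ad$. By (5), the first term on the right has modulus at most $c_0ad/2$. The error is at most $Cp_*M^2(K^{-1}+d)ad$, which is below $c_0ad/4$ for $K$ large and then $r$ small.

It follows that $\sum_p\kappa_s^{-p}U_{i,p}$ is nonzero and has sign $-\varsigma_i$. The input on $[0,T_*]$ thus determines all $n$ signs, so at least $2^n$ inputs are used.

Since $\int\phi_i=0$, a nonzero $U_{i,p}$ requires a jump of $U$ in the support of its test function. These supports are disjoint, so there are at least $n$ jumps. Finally, $n\ge c/r$. ∎

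**Proposition 1.** *Let $\kappa>1$, and consider the linearization of (1), (3). Fix $\varepsilon,N,a_0,V_0>0$. No choice of piecewise constant inputs with at most $N(1+t)$ jumps in each $[0,t]$ keeps $|w|\le\varepsilon$ for all data in $\mathcal D(a_0,V_0)$.*

**Proof.** The error in (25) is now $O(\varepsilon d^2)$, uniformly in $p_*$, because $\sum\kappa^{-p}$ converges. Take $d=ca$ and $n=\lfloor c/a\rfloor$, with $c$ small and independent of $a$. For small $a$, the data are admissible and the error is below $c_0ad/4$. Choose $p_*=O(1+\log(\varepsilon/a))$ with $\kappa^{-p_*}\varepsilon\le c_0a/2$. As before, the input jumps at least $n$ times in $[0,p_*T]$. This is impossible as $a\to0$. ∎

**Corollary 1.** *Under Assumption 1, local exponential stabilization with a uniform dwell-time, in the sense of (5) with $r=0$ and $\mu>0$, is possible if and only if $\kappa<1$. If $\kappa\ge1$, take $a_0,M,\mu$ from Theorem 1. As $r\to0$, the least peak update rate and the least peak bit rate that achieve (5) are both of order $1/r$.*

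**Proof.** For $\kappa<1$, use Theorem 1 with $\delta=0$. For $\kappa\ge1$, take $h=\delta=r/(2M)$ in Theorem 1 and Remark 1. Theorem 2 gives the matching lower bounds. It also excludes $r=0$ with a uniform dwell-time, since (5) would then hold for every $r>0$. ∎

## 5. Boundary control of the shallow water equations

Consider the canal model of [1], with depth $H$, velocity $V$, slope $S_b$ and friction coefficient $C_f\ge0$:
$$\partial_tH+\partial_x(HV)=0,\qquad\partial_tV+\partial_x\Big(\frac{V^2}2+gH\Big)=gS_b-\frac{C_fV^2}H.$$
The momentum form in the variables $(H,HV)$ can be used equally well. Fix a uniform equilibrium $(H_e,V_e)$ with Froude number $F=V_e/\sqrt{gH_e}\in(0,1)$.

Let $u,v$ be the deviations of $V\pm2\sqrt{gH}$ from equilibrium. Then
$$\Lambda_1=\lambda_1+\frac{3u+v}4,\qquad\Lambda_2=\lambda_2-\frac{u+3v}4,\qquad\lambda_{1,2}=\sqrt{gH_e}\pm V_e,$$
so both fields are genuinely nonlinear. Linearizing the source gives
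$$\kappa=|\rho q|e^{-D},\qquad D=\frac{C_fV_e}{H_e}\Big[\Big(1-\frac F2\Big)\tau_1+\Big(1+\frac F2\Big)\tau_2\Big]\ge0.$$
Each configuration below takes the form (3) by the implicit function theorem. The input $U$ is a scaled deviation of the actuator setting.

**Constant inflow and a sluice gate.** This is the setting of [1]. Put $Q_0=H_eV_e$, and let $\Delta>0$ be the difference in water level across the gate. Then
$$q=-\frac{\lambda_2}{\lambda_1},\qquad\rho=\frac{Q_0-2\lambda_1\Delta}{Q_0+2\lambda_2\Delta},$$
so $|\rho q|<1$. Theorem 1 gives local exponential stability of the nonlinear canal for every length and friction coefficient. Only upstream samples are used.

**Constant inflow and a pump that sets the outflow.** Here $\rho=-\lambda_1/\lambda_2$ and $|\rho q|=1$. Exponential stabilization with a uniform dwell-time is possible exactly when $C_f>0$. Without friction, the optimal rates are of order $1/r$.

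**An upstream reservoir of fixed level and a pump.** Here $q=1$ and $\kappa=e^{-D}\lambda_1/\lambda_2$, which exceeds $1$ for short canals or weak friction. In that case no finite rate of pump commands keeps the linearized model uniformly bounded. The nonlinear canal can still be held within $r$ of equilibrium with $O(1/r)$ commands per unit time.

## 6. Concluding remarks

The round-trip gain determines the communication needed to control a genuinely nonlinear $2\times2$ plant. Below one, a fixed sampling rate gives exponential stability. From one upward, accuracy $r$ costs order $1/r$ in both updates and bits.

The results are local in amplitude and concern constant equilibria, and the constants are not optimized. The controller for $\kappa\ge1$ uses a second sensor at the actuator. The lower bounds concern peak rates rather than long-time averages. Theorem 1 holds for every solution produced by the construction above, while Theorem 2 holds for all weak solutions. Uniqueness of closed-loop entropy solutions is not proved here.

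## Appendix A. Proof of Lemma 3

We drop the superscript $\nu$.

*A corrected invariant.* Let $D(x,t)$ be the sum of the jumps of $u$ across the $v$-fronts in $(0,x)$, and put $\tilde u=u-D$. At a fixed time, $\tilde u$ is constant on each *cell*, that is, on each interval between consecutive $u$-fronts.

An interaction at $x_P$ changes $D$ by one amount $\Delta_P$ for all $x>x_P$, and leaves it unchanged for $x<x_P$. There are three contributions.

- At a collision, $|\Delta_P|\le Ce$, because the total jump of $u$ is unchanged.
- When a $v$-front is absorbed at $x=0$, $|\Delta_P|\le C\varepsilon^2|\sigma|$.
- At a source step, each front contributes $|\Delta_P|\le C\nu\varepsilon^2|\sigma|$.

Lemma 2 therefore gives, for every $x$,
$$\sum_P|\Delta_P|+\sup|D|+\mathrm{TV}\,D(x,\cdot)\le C_*\varepsilon^2.\tag{26}$$

*The curves.* Start marker $j$ at $(x_0,t_j)$ and move it backward in time, attached to a cell, until it reaches $x_1$. It has velocity $\Lambda_1(w)$ and crosses $v$-fronts freely. If this motion would take it out of its cell, it follows the bounding $u$-front instead.

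By the Lax inequalities, the latter happens only along a rarefaction or because of a speed perturbation. The velocity error is thus at most $C(\nu+\sigma_{\max})$, and (13) gives (14). The markers remain ordered.

Suppose that some markers lie at an interior interaction point. Just after the interaction, $\tilde u$ is monotone across the cells that meet there. The sum $\sum\varsigma_j\tilde u_j$ over these markers is linear in their ordered values. It is therefore maximized by placing an initial group in the leftmost cell and the rest in the rightmost cell.

Make this reassignment and continue backward, which is possible because both extreme cells exist before the interaction. The markers concerned share the weight $\alpha\ge0$, so the reassignment does not decrease $\sum\varsigma_j\alpha\tilde u_j$.

*The estimate.* Apart from reassignments, $\tilde u_j$ changes in forward time in only two ways. It gains $-\Delta_P$ when the marker is to the right of an interaction, and it gains $\nu g_1(w_j)$ at a source step.

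The markers to the right of $x_P$ have consecutive indices and ordered positions. Their alternating sum of weights is thus at most $2\|\alpha\|_\infty+\mathrm{TV}\,\alpha$ in modulus. By (26),
$$\sum_j\varsigma_j[\alpha\tilde u_j]_{x_1}^{x_0}\le\sum_j\varsigma_j\Big(\int_{x_1}^{x_0}\alpha'\tilde u_j\,dx+\sum_{\rm steps}\nu\,\alpha\,g_1(w_j)\Big)+C_*\varepsilon^2.$$
At a fixed $x$, an alternating sum of ordered values of $D$ is at most $C_*\varepsilon^2$, again by (26). So $\tilde u$ may be replaced by $u$.

Between source steps, $w_j$ changes only where the marker meets a $v$-front or a collision. By Lemma 2, these changes total at most $C_*$. The sum over steps therefore differs from $\int\alpha g_1(w_j)\,dt$ by at most $C_*\nu$. Substituting $dt=\gamma_j'\,dx$ and using (14) proves (15).

A marker that reaches $x=0$ carries either a boundary state or the state just to the right of a boundary interaction. In the second case, its value of $u$ differs from the preceding boundary value by a cubic jump or by $O(\nu)$. Stopping a single marker at $t=0$ changes nothing in the argument. ∎

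## References

[1] E. Somathilake, B. Rathnayake, M. Diagne, Output feedback periodic event-triggered and self-triggered boundary control of coupled 2×2 linear hyperbolic PDEs, arXiv:2404.02298.

[2] R. Vazquez, M. Krstic, J.-M. Coron, Backstepping boundary stabilization and state estimation of a 2×2 linear hyperbolic system, *Proc. CDC–ECC*, 2011.

[3] J.-M. Coron, R. Vazquez, M. Krstic, G. Bastin, Local exponential H² stabilization of a 2×2 quasilinear hyperbolic system using backstepping, *SIAM J. Control Optim.* 51 (2013).

[4] J.-M. Coron, S. Ervedoza, S. Ghoshal, O. Glass, V. Perrollaz, Dissipative boundary conditions for 2×2 hyperbolic systems of conservation laws for entropy solutions in BV, *J. Differential Equations* 262 (2017).

[5] G. M. Coclite, N. De Nitti, M. Garavello, F. Marcellini, Feedback stabilization for entropy solutions of a 2×2 hyperbolic system of conservation laws at a junction, arXiv:2407.21137.

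[6] G. Bastin, J.-M. Coron, A. Hayat, Global boundary stabilization of 1d systems of scalar conservation laws, arXiv:2604.05054.

[7] N. Espitia, Observer-based event-triggered boundary control of a linear 2×2 hyperbolic systems, *Systems Control Lett.* 138 (2020).

[8] E. Somathilake, M. Diagne, Observer-based performance-barrier event-triggered control of 2×2 linear hyperbolic PDEs, arXiv:2604.02508.

[9] M. A. Davó, D. Bresch-Pietri, C. Prieur, F. Di Meglio, Stability analysis of a 2×2 linear hyperbolic system with a sampled-data controller via backstepping method and looped-functionals, *IEEE Trans. Automat. Control* 64 (2019).

[10] T. Strecker, M. Cantoni, O. M. Aamo, Event-triggered boundary control of 2×2 semilinear hyperbolic systems, arXiv:2203.09061.

[11] M. Diagne, I. Karafyllis, Event-triggered boundary control of a continuum model of highly re-entrant manufacturing systems, *Automatica* 134 (2021).

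[12] A. Tanwani, C. Prieur, S. Tarbouriech, Disturbance-to-state stabilization and quantized control for linear hyperbolic systems, arXiv:1703.00302.

[13] H. Logemann, Stabilization of well-posed infinite-dimensional systems by dynamic sampled-data feedback, *SIAM J. Control Optim.* 51 (2013).

[14] N. Baloul, L. Baudouin, S. Ervedoza, T. Liard, P. Lissy, Observer-based event-triggered control of infinite-dimensional linear systems, arXiv:2610.37069.

[15] J. Glimm, P. D. Lax, Decay of solutions of systems of nonlinear hyperbolic conservation laws, *Mem. Amer. Math. Soc.* 101 (1970).

[16] S. Bianchini, R. M. Colombo, F. Monti, 2×2 systems of conservation laws with L∞ data, *J. Differential Equations* 249 (2010).

[17] B. Haspot, A. Jana, Existence of BV solutions for 2×2 hyperbolic balance laws for L∞ initial data, arXiv:2408.00849.

[18] A. Bressan, *Hyperbolic Systems of Conservation Laws*, Oxford University Press, 2000.

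[19] C. M. Dafermos, *Hyperbolic Conservation Laws in Continuum Physics*, 4th ed., Springer, 2016.

[20] J. Auriol, F. Di Meglio, An explicit mapping from linear first order hyperbolic PDEs to difference systems, *Systems Control Lett.* 123 (2019).

[21] F. Colonius, B. Hamzi, Entropy for practical stabilization, arXiv:2009.08187.

[22] C. De Lellis, F. Golse, A quantitative compactness estimate for scalar conservation laws, *Comm. Pure Appl. Math.* 58 (2005).

[23] F. Ancona, O. Glass, K. T. Nguyen, Lower compactness estimates for scalar balance laws, *Comm. Pure Appl. Math.* 65 (2012).
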